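\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\title{SINGULARITIES OF THE JORDAN--MOORE--GIBSON--THOMPSON EQUATION:\\
A UNIVERSAL BLOW-UP LAW FOR PLANE AND RADIAL WAVES WITH ARBITRARY DATA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how smooth plane and radial waves governed by the Jordan--Moore--Gibson--Thompson equation break down, with and without the quadratic gradient nonlinearity. For plane waves with arbitrary smooth data, we prove that the solution is either global or ends on a smooth spacelike curve. Along this curve the pressure blows up like the reciprocal of the remaining time, with an explicit coefficient that depends only on the slope. The same holds for cylindrical and spherical waves, except possibly on the characteristic cone issuing from the center. These singularities persist under perturbations without symmetry. We need one inequality between the medium parameters. It is void in the Westervelt case, and in the Kuznetsov case it holds if $B/A\geq2$ or if the relaxation time is small. Both restrictions are necessary: when the inequality fails the blow-up curve can have corners, and spherical waves can focus into a singularity of a different kind. The proof rests on an invariant region for the derivatives of the solution and on a Liouville theorem.
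\end{abstract}

\section{Introduction}
High-intensity ultrasound, as used in lithotripsy or tissue ablation, is classically described by the Kuznetsov and Westervelt equations. These strongly damped models are based on Fourier's law and transmit signals at infinite speed. With the Maxwell--Cattaneo law in its place, Jordan~\cite{Jordan} obtained the model now called the Jordan--Moore--Gibson--Thompson (JMGT) equation,
\begin{equation}\label{JMGT}
\tau\psi_{ttt}+\psi_{tt}-c^2\Delta\psi-b\Delta\psi_t
=\Bigl(\frac k2\,\psi_t^2+\sigma|\nabla\psi|^2\Bigr)_t,\qquad b=\delta+\tau c^2 .
\end{equation}
Here $\psi$ is the acoustic velocity potential, so that $\varrho_0\psi_t$ is the pressure and $-\nabla\psi$ the particle velocity. The constants $\varrho_0$, $c$, $\delta$, and $\tau$ are the ambient density, the speed of sound, the diffusivity of sound, and the relaxation time. If $B/A$ denotes the parameter of nonlinearity, the Kuznetsov-type equation corresponds to $\sigma=1$, $kc^2=B/A$, and the Westervelt-type equation to $\sigma=0$, $kc^2=2+B/A$.

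Small solutions of \eqref{JMGT} with $\delta>0$ are well understood. Global existence and exponential decay in the Westervelt case are proven in Ref.~\cite{KLP}. Kaltenbacher and Nikoli\'c~\cite{KN}, whose work is our starting point, include the gradient nonlinearity and justify the limit $\tau\to0$. Strong convergence in this limit is studied in Ref.~\cite{BCL}, and global solutions of the Kuznetsov-type equation on $\R^3$ are constructed in Ref.~\cite{RSH}. We refer to Ref.~\cite{Survey} for a recent survey.

Much less is known about large solutions. Nikoli\'c and Winkler~\cite{NW} show for the Westervelt-type equation that a solution can cease to exist only if the pressure becomes unbounded, and that this happens for certain large data. See Ref.~\cite{CLPQ} for nonexistence of global solutions when $\delta=0$, and Ref.~\cite{BD} for a fourth order model. These results detect a singularity but do not give its rate, its profile, or the geometry of the singular set. The lack of such a description is pointed out in Refs.~\cite{NW,MSH}.

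For second order wave equations with a power nonlinearity, the corresponding theory goes back to Caffarelli and Friedman~\cite{CF}. Merle and Zaag~\cite{MZ1,MZ2} developed it for arbitrary data in one dimension, by means of a Lyapunov functional in similarity variables. The leading part of \eqref{JMGT} is, however, a wave equation with a \emph{derivative} nonlinearity, for which no such functional is known. Even for
\begin{equation}\label{model}
\psi_{tt}-\psi_{xx}=\psi_t^2
\end{equation}
the available descriptions concern special data. Sasaki~\cite{Sasaki} proves that the blow-up curve is $C^1$ for suitably large data, and predicts on numerical grounds that it has singular points for other data; see also Ref.~\cite{BHKSZ}. Following Ghoul, Liu, and Masmoudi~\cite{GLM}, who treat the nonlinearity $\psi_x^2$, Gough~\cite{Gough} and Liu and Raees~\cite{LR} prove that explicit logarithmic solutions of \eqref{model} are stable under small perturbations. The present paper gives a classification that involves no condition on the size or the sign of the data.

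\section{Main results}\label{sec:main}
We consider \eqref{JMGT} on $\R^n$, $n\le3$, with $\tau,b,c,k>0$, $\sigma\in\{0,1\}$, and initial data
\[
(\psi,\psi_t,\psi_{tt})|_{t=0}=(\psi_0,\psi_1,\psi_2)\in C^\infty(\R^n)^3 .
\]
Signals travel with speed at most $c_\infty=\sqrt{b/\tau}$. The union of all open backward characteristic cones in which a smooth solution exists has the form
\[
\cD=\{(t,x):0\le t<T(x)\}.
\]
Either $T\equiv\infty$, or $T$ is finite and Lipschitz continuous with constant $1/c_\infty$. In the latter case we call $x_0$ a \emph{regular point} if, on a neighborhood of $x_0$, the function $T$ is $C^\infty$, satisfies $c_\infty|\nabla T|<1$, and
\begin{equation}\label{law}
\lim_{t\nearrow T(x)}\,(T(x)-t)\,(\psi_t,\nabla\psi)(t,x)
=\frac{\tau-b|\nabla T(x)|^2}{\frac k2+\sigma|\nabla T(x)|^2}\,\bigl(1,-\nabla T(x)\bigr)
\end{equation}
holds uniformly. The set of regular points is open.

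Our main result, Theorem~\ref{th:main}, states that under the condition
\begin{equation}\label{cond}
kb\ \ge\ 2\sigma\tau
\end{equation}
\emph{every point is regular for every plane wave that is not global}. For a radial wave, a point $x$ can fail to be regular only if $T(x)=T(0)+|x|/c_\infty$. In particular, a periodic or compactly supported plane wave with a finite first blow-up time $T_*$ satisfies
\[
\|\psi_t(t)\|_{L^\infty}\sim\frac{2\tau}{k\,(T_*-t)}\qquad\text{as }t\nearrow T_* .
\]
Theorem~\ref{th:stab} adds that the law \eqref{law} survives small three-dimensional perturbations of the data.

We also show that neither restriction can be removed. Whenever \eqref{cond} fails, there is a plane wave whose blow-up curve has a corner (Theorem~\ref{th:corner}). At the center of a spherical wave, the blow-up surface can have a characteristic conical point, at which the constant $2\tau/k$ is exceeded by a factor of at least four (Theorem~\ref{th:focus}).

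The proof proceeds as follows. Section~\ref{sec:est} establishes scale-invariant pointwise bounds near a singularity; the key step is Theorem~\ref{th:inv}. These bounds allow us to zoom in on the singularity. In Section~\ref{sec:liou} we show that the resulting limits are explicit planar solutions. Section~\ref{sec:energy} proves that closeness to a planar solution implies regularity. We combine these facts in Section~\ref{sec:class} and construct the two exceptional singularities in Section~\ref{sec:sharp}.

\begin{remark}[On medium parameters]
Condition \eqref{cond} is void for the Westervelt-type equation. For the Kuznetsov-type equation it reads $\frac BA\bigl(1+\frac{\delta}{\tau c^2}\bigr)\ge2$. It therefore holds for all $\tau>0$ and $\delta\ge0$ if $B/A\ge2$, as in water, where $B/A\approx5$. It also holds in any medium with $\delta>0$ once $\tau$ is small, which is the regime of Ref.~\cite{KN}.
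\end{remark}

\subsection{Theoretical preliminaries}
\subsubsection{A first order system}
In all proofs we replace $x$ by $x/c_\infty$, so that the signal speed is one. With $\Box=\partial_t^2-\Delta$, equation \eqref{JMGT} becomes
\begin{equation}\label{norm}
(\partial_t+\beta)\Box\psi+\gamma\psi_{tt}=\partial_t\,\cN(\psi_t,\nabla\psi),\qquad
\cN(u,w)=a_0u^2+a_1|w|^2,
\end{equation}
where $a_0=k/(2\tau)$, $a_1=\sigma/b$, $\beta=c^2/b$, and $\gamma=1/\tau-\beta$. Condition \eqref{cond} means $a_1\le a_0$. Our arguments apply to any $a_0>0$, $a_1\geq0$, and $\beta,\gamma\in\R$. The coefficient in \eqref{law} becomes $\kappa(\nabla T)$, where
\[
\kappa(\xi)=\frac{1-|\xi|^2}{a_0+a_1|\xi|^2}.
\]
For $u=\psi_t$, $w=\nabla\psi$, and $z=\Box\psi-\cN+\gamma\psi_t$, equation \eqref{norm} is equivalent to the semilinear symmetric hyperbolic system
\begin{equation}\label{sys}
u_t-\operatorname{div}w=G,\qquad w_t=\nabla u,\qquad z_t=-\beta G,\qquad G:=\cN(u,w)-\gamma u+z .
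\end{equation}
This is a local form of the reduction to a wave equation with memory; cf.\ Ref.~\cite{BP}.

If $\psi$ solves \eqref{norm}, then $\psi(\eps t,\eps x)$ solves it with the coefficients $(\eps\beta,\eps\gamma)$. For $\beta=\gamma=0$ and $|\xi|<1$ there are the \emph{planar solutions} (cf.\ Refs.~\cite{GLM,Gough,LR})
\[
\Psi_\xi(t,x)=-\kappa(\xi)\log(\xi\cdot x-t),\qquad t<\xi\cdot x,
\]
for which $z=0$.

\subsubsection{Standard facts and notation}
We use the following properties of \eqref{sys}, as well as Moser's composition and commutator inequalities; see, e.g., Refs.~\cite{Alinhac,Majda}.
\begin{itemize}
\item[(F1)] Data on a spacelike hypersurface determine the solution in their domain of determinacy. Smoothness of the data persists as long as an $H^N$ solution exists, $N\ge2$.
\item[(F2)] In one space variable, which includes radial solutions away from the center, the local existence time depends only on the supremum norm of the data. Hence a solution that is bounded on the part of a characteristic triangle where it exists extends to the interior of that triangle.
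\item[(F3)] If a solution exists on a closed backward cone, then so do all solutions whose coefficients $\beta,\gamma$ are sufficiently close and whose data are sufficiently close in $H^N$ near the base, $N\ge2$. The solution depends continuously on these quantities in $H^N$.
\end{itemize}
We write $f\lesssim g$ or $f=O(g)$ if $|f|\le Cg$ with $C$ independent of the point considered. For positive functions, $f\asymp g$ means $f\lesssim g\lesssim f$.

\section{Pointwise estimates for plane and radial waves}\label{sec:est}
In this section $n=1$ or $\psi$ is radial, $x$ denotes the coordinate or the radius, and $T$ is finite. We fix a point $x_0$, with $x_0>0$ in the radial case, such that
\begin{equation}\label{cone}
T(x)>T(x_0)-|x-x_0|\qquad\text{for all }x\neq x_0 .
\end{equation}
This assumption still allows the curve to be tangent to a characteristic at $x_0$. It will be dealt with in Section~\ref{sec:class}.

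Let $\partial_\pm=\partial_t\pm\partial_x$, $\tilde r=\partial_+\psi$, and $\tilde s=\partial_-\psi$. Then $\cN=Q(\tilde r,\tilde s)$, where
\[
Q(r,s)=q_0(r^2+s^2)+q_1rs,\qquad q_0=\tfrac14(a_0+a_1),\quad q_1=\tfrac12(a_0-a_1).
\]
Thus \eqref{cond} says that $q_1\ge0$. System \eqref{sys} takes the form
\begin{equation}\label{char}
\partial_-\tilde r=\partial_+\tilde s=H:=G+\tfrac{n-1}{x}\,\psi_x,\qquad z_t=-\beta G .
\end{equation}

Let $h_0\in(0,1)$ be small, depending only on the coefficients, $x_0$, and $T(x_0)$, and put $t_0=T(x_0)-h_0/2$. By \eqref{cone} we can choose $t_1\in(T(x_0),t_0+h_0)$ such that the base of the triangle
\[
\mathcal T=\{t\ge t_0,\ |x-x_0|\le t_1-t\}
\]
lies in $\cD$. We work on $D=\mathcal T\cap\cD$. For $P=(t_P,x_P)\in\mathcal T$, let $K_P$ be the closed backward characteristic triangle with vertex $P$, cut off at $t=t_0$. Let $\ell_P^-$, $\ell_P^+$, $\ell_P^0$ be the segments from the base to $P$ in the directions $\partial_-$, $\partial_+$, $\partial_t$. Note that $K_P\subset D$ if $P\in D$.

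The first lemma does not need \eqref{cond}.

\begin{lemma}\label{lem:pos}
There are a constant $m_1$ and functions $J_\pm$ such that $r:=\tilde r+m_1\ge1$ and $s:=\tilde s+m_1\ge1$ on $D$, and
\begin{gather}
r\asymp J_-,\qquad s\asymp J_+,\qquad \partial_-J_-=\partial_+J_+\asymp(r+s)^2,\label{J}\\
|z(P)|+\int_{\ell_P^0}(r+s)^2\dd t\lesssim(r+s)(P).\label{zb}
\end{gather}
\end{lemma}

\begin{proof}
Let $m_0\ge1$ bound $\vartheta=|\tilde r|+|\tilde s|+|z|$ on the base. In Steps 1 and 2, the constants $C$ are independent of $h_0$ and of the solution. Set
\[
I_\pm(P)=\int_{\ell_P^\pm}\cN\dd t,\qquad I_0(P)=\int_{\ell_P^0}\cN\dd t,\qquad
\cA(P)=\iint_{K_P}\cN\dd x\dd t .
\]

\step{Step 1: The linear terms.} By \eqref{char}, $|\partial_-\tilde r|+|\partial_+\tilde s|+|z_t|\le C(\cN+\vartheta)$. Let $\ell\subset K_P$ be a horizontal, vertical, or characteristic segment. Let $f$ be one of $\tilde r,\tilde s,z$ whose direction of transport is transversal to $\ell$. Integrating the equation for $f$ from the base to $\ell$ gives
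\[
\int_\ell|f|\le C\Bigl(m_0+\cA(P)+\iint_{K_P}\vartheta\Bigr).
\]
We apply this to horizontal segments and integrate in $t$. For small $h_0$ this yields $\iint_{K_P}\vartheta\le m_0+\cA(P)$, and hence $\int_\ell|f|\le C(m_0+\cA(P))$.

Along $\ell_P^-$, the function $\tilde r$ solves a linear ODE with a bounded coefficient and the source $\cN+O(|\tilde s|+|z|)$. We argue likewise for $\tilde s$ and $z$. Since $\cN\ge0$, we obtain for small $h_0$
\begin{equation}\label{two}
\begin{gathered}
\tfrac12I_--C(m_0+\cA)\le\tilde r\le2I_-+C(m_0+\cA),\\
\tfrac12I_+-C(m_0+\cA)\le\tilde s\le2I_++C(m_0+\cA),\qquad |z|\le C(I_0+m_0+\cA).
\end{gathered}
\end{equation}

\step{Step 2: The area term.} From $\cN\ge a_0(\tilde r+\tilde s)^2/4$ and \eqref{two} we get $I_\pm\le C(\sqrt{\cN}+m_0+\cA)$. Since $\cA\le\cA(P)$ on $K_P$, Fubini's theorem and the Cauchy--Schwarz inequality give
\[
\cA(P)=2\int_{\ell_P^\mp}I_\pm\dd t\le C\sqrt{I_\mp(P)}+Ch_0\,(m_0+\cA(P)).
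\]
For small $h_0$ it follows that $\cA\le m_0+C\min\{\sqrt{I_-},\sqrt{I_+}\}$. Inserting this into \eqref{two}, we find $m_1$ such that $r,s\ge1$, $r\asymp1+I_-$, and $s\asymp1+I_+$. Moreover, $1+\cN\asymp(r+s)^2$. Thus \eqref{J} holds with $J_\pm=1+t-t_0+I_\pm$.

\step{Step 3: The vertical integral.} The $\partial_-$ characteristic through $(t,x_P)\in\ell_P^0$ meets $\ell_P^+$ at time $(t+t_P)/2$, and $J_-$ increases along it. Therefore
\[
\int_{\ell_P^0}r^2\dd t\lesssim\int_{\ell_P^+}r^2\dd t\lesssim J_+(P)\lesssim s(P).
\]
The same holds with $r$ and $s$ exchanged. Together with the last bound in \eqref{two}, this proves \eqref{zb}.
\end{proof}

By \eqref{J}, $\partial_-J_-\gtrsim J_-^2$. Consequently,
\begin{equation}\label{upper}
r(P)\lesssim1/Y\quad\text{if the forward $\partial_-$ characteristic from $P$ stays in $D$ for a time $Y$,}
\end{equation}
and similarly for $s$. From now on $Q$ stands for $Q(r,s)$. Then
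\begin{equation}\label{HL}
H=Q+L+z=Q+O(r+s),\qquad z_t=-\beta(Q+\tilde L+z),
\end{equation}
where $L$ and $\tilde L$ are affine in $(r,s)$ with coefficients that are smooth in $x$.

We next show that neither of the two counterpropagating waves can dominate the other. The proof is an invariant region argument in the spirit of Ref.~\cite{CCS}, applied to $r$, $s$, and their derivatives together.

\begin{theorem}\label{th:inv}
Let \eqref{cond} hold. Then $r\asymp s$ and $|\partial_\pm r|+|\partial_\pm s|\lesssim r^2$ on $D$.
\end{theorem}

\begin{proof}
Since $q_1\ge0$, we have $Q_r,Q_s>0$ and $Q\asymp(r+s)^2$.

\step{Step 1: Elimination of $z_x$.} Set $R=\partial_+r+z$ and $S=\partial_-s+z$. Using $\partial_+z+\partial_-z=2z_t$, \eqref{zb}, and \eqref{HL}, we find
\begin{equation}\label{R}
\partial_-R=\partial_+(Q+L)+2z_t=Q_rR+Q_sQ+O(|R|+Q).
\end{equation}
The function $S$ satisfies the equation obtained by exchanging $(r,R,\partial_-)$ and $(s,S,\partial_+)$.

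\step{Step 2: The invariant region.} Fix $P\in D$. On $K_P$ define
\[
X=\tfrac12(t_P-t-x+x_P),\qquad Y=\tfrac12(t_P-t+x-x_P),\qquad M=M_0\,e^{\Lambda(2-\sqrt X-\sqrt Y)} .
\]
The large constants $\Lambda$ and $M_0$ will be independent of $P$, and the constants $C$ below are independent of $P$, $\Lambda$, and $M_0$. We have $M_0\le M\le M_0e^{2\Lambda}$, $\partial_-Y=\partial_+X=-1$, and $\partial_+Y=\partial_-X=0$. By \eqref{upper}, $r\lesssim1/Y$ and $s\lesssim1/X$. Hence, where $X,Y>0$,
\begin{equation}\label{M}
\partial_-M\ge C^{-1}\Lambda M\sqrt r,\qquad\partial_+M\ge C^{-1}\Lambda M\sqrt s .
\end{equation}
We claim that on this set
\begin{equation}\label{region}
|R|<M(r^2+r^{3/2}),\qquad|S|<M(s^2+s^{3/2}),\qquad
Q<Mrs\Bigl(1+\frac{12}{\sqrt{\max\{r,s\}}}\Bigr).
\end{equation}
For large $M_0$ this holds on the base. If it fails at some $P'$, consider an earliest point of the compact set $K_{P'}$ at which it fails. There all three inequalities hold in the non-strict sense, and one of them is an equality. We rule out each case.

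\step{Step 3: Equality for $R$ or $S$.} By symmetry, suppose that $|R|=M(r^2+r^{3/2})$. We use \eqref{R}, the third inequality in \eqref{region}, the sign of $Q_s$, and Euler's identity $rQ_r+sQ_s=2Q$. This gives
\begin{align*}
M^{-1}\partial_-|R|&\le Q_r(r^2+r^{3/2})+Q_s\,rs+Crs\sqrt{r+s}+C(r^2+rs)\\
&\le2rQ+C\bigl(r^{5/2}+r^{3/2}s+rs^{3/2}\bigr).
\end{align*}
On the other hand, \eqref{HL} and \eqref{M} yield
\[
M^{-1}\partial_-\bigl[M(r^2+r^{3/2})\bigr]\ge C^{-1}\Lambda r^{5/2}+2rQ+q_0r^{1/2}s^2-C(r^2+rs).
\]
The cubic terms cancel in the difference. With $m=s/r$ we obtain
\[
\partial_-\bigl[M(r^2+r^{3/2})-|R|\bigr]\ge Mr^{5/2}\bigl[C^{-1}\Lambda+q_0m^2-C(1+m+m^{3/2})\bigr].
\]
For large $\Lambda$, the right-hand side is positive for every $m>0$. This is impossible at a first zero of a positive function.

\step{Step 4: Equality for $Q$.} By symmetry, suppose that $r\ge s$ and $Q=Ms(r+12\sqrt r)$. Since $Q\le a_0r^2$, we have $r\ge r/s\ge M_0/a_0$. For large $M_0$, therefore, $r>s$, the number $\eps=r^{-1/2}$ is small, and
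\[
\theta:=q_0(r^2-s^2)/Q\in[\tfrac34,1].
\]
Note that $rQ_r=(1+\theta)Q$ and $sQ_s=(1-\theta)Q$. Thus $\Phi=\log Q-\log s-\log(r+12\sqrt r)$ satisfies
\[
\partial_+\Phi=\Bigl(\theta+\frac{6\eps}{1+12\eps}\Bigr)\frac{\partial_+r}{r}-\theta\,\frac Hs .
\]
By \eqref{zb} and \eqref{region}, $\partial_+r=R-z\le Mr^2(1+2\eps)$ if $M_0$ is large. By \eqref{HL}, $H\ge(1-C\eps^2)Q$. Hence
\[
\partial_+\Phi\le Mr\bigl[(\theta+6\eps)(1+2\eps)-\theta(1+12\eps)(1-C\eps^2)\bigr]
\le Mr\bigl[(6-10\theta)\eps+C\eps^2\bigr]<0
\]
for large $M_0$. At a first point of equality, however, $\partial_+\Phi\ge\partial_+\log M\ge0$.

This proves \eqref{region}. By continuity, $Q\lesssim rs$, $|R|\lesssim r^2$, and $|S|\lesssim s^2$ hold at $P$, with constants independent of $P$. The first bound gives $r\asymp s$. The other two, together with \eqref{char}, \eqref{zb}, and \eqref{HL}, give the bounds on the derivatives.
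\end{proof}

\begin{lemma}\label{lem:higher}
Let \eqref{cond} hold. Then $|\partial_{t,x}^\alpha(r,s,z)|\le C_\alpha r^{1+|\alpha|}$ on $D$ for every multi-index $\alpha$, and
\begin{equation}\label{rate}
r\asymp s\asymp\frac1{T(x)-t}\qquad\text{in $\cD$ near }(T(x_0),x_0).
\end{equation}
\end{lemma}

\begin{proof}
A point $P'\in K_P$ can be joined to $P$ by a forward $\partial_-$ segment followed by a forward $\partial_+$ segment. Thus \eqref{J} and $r\asymp s$ imply
\begin{equation}\label{mono}
r(P')\lesssim r(P)\qquad\text{for }P\in D,\ P'\in K_P .
\end{equation}
In view of \eqref{J} and \eqref{zb}, it follows that
\begin{equation}\label{int}
\int_\ell r^{j+1}\dd t\lesssim r(P)^j\qquad\text{for }j\ge1,\ \ell\in\{\ell_P^-,\ell_P^+,\ell_P^0\}.
\end{equation}

\step{Step 1: Higher derivatives.} Suppose that the bounds hold for $r,s$ up to order $j$ and for $z$ up to order $j-1$, as they do for $j=1$. For $|\alpha|=j$, \eqref{HL} gives $(\partial_t+\beta)\partial^\alpha z=O(r^{j+2})$. Hence $\partial^\alpha z=O(r^{j+1})$ by \eqref{int}, and $\partial^\alpha H=O(r^{j+2})$. By \eqref{char}, this controls all derivatives of $r$ and $s$ of order $j+1$ except $\partial_+^{j+1}r$ and $\partial_-^{j+1}s$.

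For $R_j=\partial_+^jR$, the first identity in \eqref{R} gives $\partial_-R_j=(Q_r+O(1))R_j+O(r^{j+3})$. Since $Q_r-2H/r=-sQ_s/r+O(1)$, we get
\[
\partial_-\frac{R_j}{r^2}=\Bigl(-\frac{sQ_s}{r}+O(1)\Bigr)\frac{R_j}{r^2}+O(r^{j+1}).
\]
The coefficient in parentheses is bounded from above, so \eqref{int} yields $R_j=O(r^{j+2})$. The same argument applies to $\partial_-^jS$ and completes the induction.

\step{Step 2: The rate.} The upper bound in \eqref{rate} follows from \eqref{upper} with $Y=(T(x)-t)/3$. For the lower bound, note that $\partial_t(1/r)$ is bounded on $D$. It thus suffices to show that $r(t,x')\to\infty$ as $t\nearrow T(x')$ whenever $P'=(T(x'),x')$ is interior to $\mathcal T$.

If this fails, then $r$ is bounded in the interior of $K_{P'}$ by \eqref{mono}. Let $P''=(T(x')+\eps,x')$. Every point of $D\cap K_{P''}$ lies at most $2\eps$ above a point of that interior or of the base. For small $\eps$, the bound on $\partial_t(1/r)$ therefore shows that $r$ is bounded on $D\cap K_{P''}$, and so are $s$ and $z$. By (F2), $P'\in\cD$, a contradiction.
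\end{proof}

\section{A Liouville theorem for the limiting system}\label{sec:liou}
Zooming in on the singularity removes the lower order terms from \eqref{char}. We now classify the solutions of the remaining system. The idea is that $\partial_+(r,s)$ and $\partial_-(r,s)$ are two positive solutions of one linear system. Their ratio can then be treated by decay of oscillation, as in the boundary Harnack principle for elliptic equations.

\begin{theorem}\label{th:liou}
Let \eqref{cond} hold. Let $T_\infty:\R\to\R$ be $1$-Lipschitz with $T_\infty(0)=0$, and put $d=T_\infty(x)-t$. Suppose that $r,s$ are smooth and positive on $\Omega=\{d>0\}$, and that
\[
\partial_-r=\partial_+s=Q(r,s),\qquad r\asymp s\asymp d^{-1},\qquad|\partial_\pm r|+|\partial_\pm s|\lesssim d^{-2}.
\]
Then there is $\xi\in(-1,1)$ such that $T_\infty(x)=\xi x$ and $(r,s)=(\partial_+\Psi_\xi,\partial_-\Psi_\xi)$.
\end{theorem}

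\begin{proof}
\textbf{Step 1: The boundary is spacelike.} We have $\partial_-(1/r)\le-q_0$ and $\partial_+(1/s)\le-q_0$. We integrate backward from $(-\eps,0)$ and let $\eps\to0$. This gives $T_\infty(\pm\rho)+\rho\gtrsim\rho$ for all $\rho>0$. Hence $d\asymp|t|$ in the cone $\mathcal C=\{|x|\le-t,\ t<0\}$.

\step{Step 2: Positivity of the derivatives.} The bounded function $U=r^{-2}\partial_+r$ satisfies
\[
\partial_-U=\frac{sQ_s}{r}\Bigl(\frac{Q}{rs}-U\Bigr).
\]
Along a backward characteristic $d$ grows at most linearly, so the integral of $sQ_s/r\asymp1/d$ diverges. Thus $U$ is a weighted average of earlier values of $Q/(rs)\ge2q_0$. The same applies to $s^{-2}\partial_-s$. Therefore $\partial_\pm r$ and $\partial_\pm s$ are all positive and comparable to $d^{-2}$.

\step{Step 3: Decay of oscillation.} The ratios $f=\partial_-r/\partial_+r$ and $g=\partial_-s/\partial_+s$ are positive and bounded. Differentiating the system, we find
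\begin{equation}\label{coop}
\partial_-f=\omega_1(g-f),\qquad\partial_+g=\omega_2(f-g),\qquad
\omega_1=Q_s\frac{\partial_+s}{\partial_+r},\quad\omega_2=Q_r\frac{\partial_+r}{\partial_+s}.
\end{equation}
Here $\omega_1\asymp\omega_2\asymp1/d$. We regard \eqref{coop} as a linear system. It preserves nonnegativity forward in time, and pairs of equal constants solve it.

Let $\mathcal C_\rho=\mathcal C\cap\{t\ge-\rho\}$, and let $(\phi_1,\phi_2)$ be a nonnegative solution of \eqref{coop} on $\mathcal C_{5\rho}$. On the part where $t\le-\rho$, both coefficients are comparable to $1/\rho$. For $P$ in this part, with segments and triangles now cut off at $t=-5\rho$, we obtain
\[
\phi_1(P)\gtrsim\frac1\rho\int_{\ell_P^-}\phi_2\dd t,\qquad
\phi_2(P)\gtrsim\frac1\rho\int_{\ell_P^+}\phi_1\dd t,\qquad\text{and so}\quad
\phi_1(P)\gtrsim\frac1{\rho^2}\iint_{K_P}\phi_1 .
\]
Let $\langle\phi_1\rangle$ be the mean of $\phi_1$ over $K_{(-4\rho,0)}$. This triangle lies in $K_P$ if $-2\rho\le t_P\le-\rho$, so $\phi_1\gtrsim\langle\phi_1\rangle$ at all such points. The second inequality then gives $\phi_2\gtrsim\langle\phi_1\rangle$ at $t=-\rho$. Since lower bounds are preserved forward in time,
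\[
\phi_1,\phi_2\ge\eta\,\langle\phi_1\rangle\quad\text{on }\mathcal C_\rho,
\]
with $\eta\in(0,1)$ independent of $\rho$.

Let $m_-(\rho)$ and $m_+(\rho)$ be the infimum of $\min\{f,g\}$ and the supremum of $\max\{f,g\}$ on $\mathcal C_\rho$. We apply the last estimate to $(f-m_-(5\rho),g-m_-(5\rho))$ and to $(m_+(5\rho)-f,m_+(5\rho)-g)$. Adding the results gives
\[
m_+(\rho)-m_-(\rho)\le(1-\eta)\bigl(m_+(5\rho)-m_-(5\rho)\bigr).
\]
As $f$ and $g$ are bounded, iteration shows that both equal one constant $m>0$ on $\mathcal C$. The argument applies to the backward cone of every point of $\partial\Omega$. These cones cover $\Omega$ and any two of them intersect, so $f=g=m$ on $\Omega$.

\step{Step 4: Identification.} It follows that $\partial_\pm(s-mr)=0$. Both $r$ and $s$ tend to zero as $t\to-\infty$, so $s=mr$. Then $\partial_-(1/r)=-Q(1,m)$ and $\partial_+(1/r)=-Q(1,m)/m$. Since $1/r\asymp d$, the affine function $1/r$ is a positive multiple of $\xi x-t$, where $\xi=(m-1)/(m+1)$, and $T_\infty(x)=\xi x$. Thus $(r,s)$ is a positive multiple of $(1-\xi,1+\xi)/(\xi x-t)$. The equation fixes the factor to be $\kappa(\xi)$.
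\end{proof}

We return to Cartesian coordinates on $\R^n$.

\begin{corollary}\label{cor:zoom}
Let \eqref{cond} hold. Let $n=1$, or let $\psi$ be radial and $x_0\ne0$. If \eqref{cone} holds, then there are $\eps_j\to0$, constants $c_j$, and $\xi_0\in\R^n$ with $|\xi_0|<1$ such that
\[
\psi(T(x_0)+\eps_jt,\,x_0+\eps_jx)-c_j\longrightarrow\Psi_{\xi_0}\qquad\text{in }C^\infty_{\rm loc}(\{t<\xi_0\cdot x\}).
\]
\end{corollary}

\begin{proof}
In the variables of Section~\ref{sec:est}, consider
\[
\eps^{-1}\bigl(T(x_0+\eps x)-T(x_0)\bigr)\qquad\text{and}\qquad\eps\,(r,s)(T(x_0)+\eps t,x_0+\eps x).
\]
By Lemma~\ref{lem:higher} and the Arzel\`a--Ascoli theorem, along some sequence $\eps_j\to0$ the former converge locally uniformly to a function $T_\infty$, and the latter converge in $C^\infty_{\rm loc}(\{t<T_\infty(x)\})$. By \eqref{HL} and \eqref{rate}, the limit satisfies the assumptions of Theorem~\ref{th:liou}. The shift $\eps_jm_1$ tends to zero, so the first derivatives of the rescaled potentials converge to those of $\Psi_\xi$. We take $c_j=\psi(T(x_0)-\eps_j,x_0)$. In the radial case, $\eps^{-1}(|x_0+\eps x|-|x_0|)\to x\cdot x_0/|x_0|$ in $C^\infty_{\rm loc}(\R^n)$, which gives the claim with $\xi_0=\xi x_0/|x_0|$.
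\end{proof}

\section{Energy estimates near a planar singularity}\label{sec:energy}
We next upgrade convergence along a sequence of scales to regularity. Neither symmetry nor \eqref{cond} is needed here. We use $\psi$ itself as the time variable, which sends the unknown blow-up surface to infinity. High order energies are allowed to grow at a rate independent of the order, and low order norms are recovered by interpolation. We borrow this last device from the analysis of Big Bang singularities in Ref.~\cite{FRS}.

\begin{theorem}\label{th:planar}
Let $n\le3$ and $|\xi_0|<1$. Let $\psi^j$ be maximal smooth solutions of \eqref{norm} with coefficients $(\beta_j,\gamma_j)\to(0,0)$, initial times tending to $-\infty$, and blow-up times $T^j(x)$. Suppose that $\psi^j\to\Psi_{\xi_0}$ in $C^\infty_{\rm loc}(\{t<\xi_0\cdot x\})$. Then, for large $j$, every point of the unit ball $\{|x|<1\}$ is regular for $\psi^j$. Moreover, $T^j\to\xi_0\cdot x$ in $C^1$ on this ball.
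\end{theorem}

\begin{proof}
We omit the index $j$, write $\kappa_0=\kappa(\xi_0)$, and let $o(1)$ refer to $j\to\infty$.

\step{Step 1: Change of variables.} Where $\psi_t>0$, describe the level set $\{\psi=\kappa_0v\}$ as a graph $t=\Theta(v,x)$. Define $h,\mu,\xi,Z$ by
\[
h=\Theta_v=e^{-v-\mu},\qquad\xi=\nabla\Theta,\qquad z=e^{3v/2}Z .
\]
Then $u=\kappa_0/h$ and $w=-u\xi$, and the old derivatives $\partial_t$ and $\nabla$ become $h^{-1}\partial_v$ and $\nabla-\xi h^{-1}\partial_v$. System \eqref{sys} turns into
\begin{equation}\label{hod}
\begin{aligned}
(1-|\xi|^2)\mu_v+2h\,\xi\cdot\nabla\mu+h\operatorname{div}\xi&=\Gamma-(1-|\xi|^2),\\
\xi_v+h\nabla\mu&=0,\\
Z_v+\tfrac32Z&=-\beta\kappa_0e^{\mu-v/2}\,\Gamma,
\end{aligned}
\end{equation}
where
\[
\Gamma=h^2G/\kappa_0=\kappa_0(a_0+a_1|\xi|^2)-\gamma e^{-v-\mu}+\kappa_0^{-1}e^{-v/2-2\mu}Z .
\]
Conversely, a solution of \eqref{hod} with $\xi|_{v=0}=\nabla\Theta_0$ yields a solution of \eqref{sys} through $\Theta=\Theta_0+\int_0^vh\dd v'$. The planar solution corresponds to $\Theta=\xi_0\cdot x-e^{-v}$ and $W:=(\mu,\xi-\xi_0,Z)=0$.

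Let $R_0=3/(1-|\xi_0|)$. For large $j$, the implicit function theorem provides a piece $t=\Theta_0(x)$, $|x|\le R_0+1$, of the level set $\{\psi=0\}$, on which $\Theta_0-\xi_0\cdot x+1$, $\mu$, and $Z$ are $o(1)$ in every $C^l$ norm. We multiply these three functions by a fixed cut-off, equal to one for $|x|\le R_0$, and extend them periodically. With $\xi=\nabla\Theta_0$, this gives smooth data for \eqref{hod} on a fixed torus such that
\[
\eps_N:=\|W(0)\|_{H^N}+|\beta|+|\gamma|=o(1)\qquad\text{for every }N.
\]

\step{Step 2: Energy estimates.} System \eqref{hod} has the form
\[
W_v+\sum_ihB_i(\xi)\partial_iW=F_0(\xi,Z)+F_1(v,W),\qquad
F_0=\Bigl(\frac{\kappa_0}{\kappa(\xi)}-1,\ 0,\ -\frac32Z\Bigr).
\]
It is symmetrized by $A_0=\operatorname{diag}(1-|\xi|^2,I,1)$. Furthermore, $F_0$ vanishes at $W=0$, and $|F_1(v,0)|\lesssim(|\beta|+|\gamma|)e^{-v/2}$.

Put $\eta=\min\{\frac1{20},\frac12(1-|\xi_0|)\}$. Consider the maximal interval on which the smooth solution exists and satisfies
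\begin{equation}\label{boot}
\|\xi-\xi_0\|_{C^1}+\|Z\|_{C^1}\le\eta,\qquad\|\mu\|_{C^1}\le\eta(1+v).
\end{equation}
For such values of $W$, the functions $hB_i$ and $F_1$, and all their derivatives with respect to $W$, are $O(e^{-2v/5})$. Moreover, $\partial_vA_0=O(e^{-v/3})$. Let
\[
E_N^2=\sum_{|\alpha|\le N}\int A_0\,\partial^\alpha W\cdot\partial^\alpha W\dd x,\qquad E_{-1}=0 .
\]
By Moser's inequalities, the terms involving $hB_i$, $F_1$, and $\partial_vA_0$ contribute at most $C_N(e^{-v/3}E_N+\eps_0)$ to $E_N'$; the powers of $1+v$ are absorbed by the exponential. The function $F_0$ does not depend on $\mu$. Hence the commutator inequality and the first bound in \eqref{boot} give
\[
\|\partial^\alpha F_0-DF_0\,\partial^\alpha W\|_{L^2}\le C_NE_{N-1}\qquad\text{for }1\le|\alpha|\le N .
\]
Altogether,
\[
E_N'\le(C_0+C_Ne^{-v/3})E_N+C_N(E_{N-1}+\eps_0),
\]
where $C_0$ is independent of $N$. Gronwall's inequality and induction on $N$ yield
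\begin{equation}\label{EN}
E_N(v)\le C_N\eps_Ne^{(C_0+1)v}.
\end{equation}

\step{Step 3: Global existence in $v$.} Given $l$, choose $N$ so large that $\theta=(l+3)/N$ satisfies $\theta(C_0+1)\le1/100$. Sobolev embedding, interpolation, \eqref{boot}, and \eqref{EN} give
\[
\|W\|_{C^{l+1}}\le C_l\|W\|_{L^2}^{1-\theta}E_N^\theta\le C_l\,\eps_N^\theta(1+v)e^{v/100}.
\]
Inserting this into the system, we obtain
\begin{equation}\label{ode}
\|W_v-F_0(\xi,Z)\|_{C^l}\le C_l(\eps_N^\theta+\eps_0)e^{-v/3},\qquad
\|h\|_{C^l}\le C_l(1+\eps_N^\theta)e^{-v/2}.
\end{equation}
Take $l=1$ and integrate, first the equations for $\xi$ and $Z$ and then the one for $\mu$. This gives, uniformly in $v$,
\begin{equation}\label{improved}
\|\xi-\xi_0\|_{C^1}+\|Z\|_{C^1}=o(1),\qquad\|\mu\|_{C^1}=o(1)(1+v).
\end{equation}
For large $j$ this improves \eqref{boot}. By the $C^1$ continuation criterion for symmetric hyperbolic systems~\cite{Majda}, the solution exists for all $v\ge0$. For each such $j$, \eqref{ode} then holds for every $l$, since all $\eps_N$ are finite.

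\step{Step 4: Return to the original variables.} By \eqref{ode}, the function $\tilde T=\Theta_0+\int_0^\infty h\dd v$ is smooth. As $v\to\infty$, we have $\xi\to\nabla\tilde T$ and $1+\mu_v\to\kappa_0/\kappa(\nabla\tilde T)$, uniformly in $x$. Therefore, uniformly in $x$,
\[
(\tilde T-\Theta)\,u=\kappa_0\int_v^\infty\exp\Bigl(-\int_v^{v'}(1+\mu_v)\Bigr)\dd v'\longrightarrow\kappa(\nabla\tilde T).
\]
Since $w=-u\xi$, this is \eqref{law}. By \eqref{improved}, $\tilde T-\xi_0\cdot x=o(1)$ in $C^1$.

It remains to undo the cut-off. Let $|x_1|<1$ and $\Theta_0(x_1)<t_1<\tilde T(x_1)$. If $(\Theta_0(x),x)$ lies in the backward cone of $(t_1,x_1)$, then $(1-|\xi_0|)|x-x_1|\le1+o(1)$, and so $|x|<R_0$. The cone thus meets only the unmodified data. By (F1), the solution just constructed continues $\psi^j$ to the whole cone. Since $u\to\infty$ as $t\nearrow\tilde T(x_1)$, we conclude that $T^j=\tilde T$ on the unit ball.
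\end{proof}

\section{Classification and stability of singularities}\label{sec:class}
We can now prove the main result. The statements in this and the next section are in the physical variables of \eqref{JMGT}.

\begin{theorem}\label{th:main}
Let $\tau,b,c,k>0$ and $\sigma\in\{0,1\}$ satisfy $kb\ge2\sigma\tau$. Let $\psi$ be the maximal solution of \eqref{JMGT} with smooth initial data, and suppose that $T\not\equiv\infty$.
\begin{itemize}
\item[(i)] If $n=1$, then every point is regular. That is, $T\in C^\infty(\R)$, $c_\infty|T'|<1$, and \eqref{law} holds locally uniformly in $x$.
\item[(ii)] If $n\in\{2,3\}$ and the data are radial, then every point $x$ with $T(x)\neq T(0)+|x|/c_\infty$ is regular. In particular, if the origin is regular, then so is every point.
\end{itemize}
\end{theorem}

\begin{proof}
Regularity is invariant under translation and scaling. By Corollary~\ref{cor:zoom} and Theorem~\ref{th:planar}, every point $x_0$ that satisfies \eqref{cone} is therefore regular, provided $x_0\ne0$ in case (ii).

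Suppose that $x$ is not regular. The set
\[
\mathcal S=\{x':\ x'\text{ is not regular and }T(x')=T(x)-|x-x'|\}
\]
is compact and contains $x$. Let $x_0$ minimize $T$ on $\mathcal S$. We claim that $x_0$ satisfies \eqref{cone}.

Otherwise $T(x')=T(x_0)-|x'-x_0|$ for some $x'\ne x_0$. Since $T$ is $1$-Lipschitz, it then has slope one on the segment from $x'$ to $x_0$, so $x'$ is not regular. Moreover, $T(x')\le T(x)-|x-x'|$ by the triangle inequality, and the Lipschitz bound forces equality. Thus $x'\in\mathcal S$ and $T(x')<T(x_0)$, contrary to the choice of $x_0$.

So $x_0$ satisfies \eqref{cone} but is not regular. In case (i) this is a contradiction. In case (ii) it forces $x_0=0$, that is, $T(x)=T(0)+|x|$ and the origin is not regular.
\end{proof}

\begin{corollary}\label{cor:rate}
In case (i), let the data be periodic or compactly supported, and let $T_*=\min T$. Then $\psi_t$ is bounded from below for $t<T_*$, and
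\[
\lim_{t\nearrow T_*}(T_*-t)\|\psi_t(t)\|_{L^\infty}=\frac{2\tau}{k},\qquad
\lim_{t\nearrow T_*}(T_*-t)\|\psi_x(t)\|_{L^\infty}=0 .
\]
\end{corollary}

\begin{proof}
By periodicity or finite speed of propagation, it suffices to consider sequences $(t_j,x_j)\to(T_*,x_*)$ with $t_j<T_*$. If $T(x_*)>T_*$, the solution is bounded along the sequence. If $T(x_*)=T_*$, then $T'(x_*)=0$, and \eqref{law} gives
\[
(T(x_j)-t_j)(\psi_t,\psi_x)(t_j,x_j)\to(2\tau/k,0).
\]
It remains to note that $T_*-t_j\le T(x_j)-t_j$, with equality if $x_j=x_*$.
\end{proof}

The solutions in Theorem~\ref{th:main} can be regarded as plane, cylindrical, and spherical waves in $\R^3$. Their singularities are not artifacts of the symmetry.

\begin{theorem}\label{th:stab}
Let $\psi$ be as in Theorem~\ref{th:main}, regarded as a solution on $\R^3$. Let $\mathcal K\subset\R^3$ be a compact set of regular points, which in case (ii) avoids the axis or the center. Let $\psi^j$ be solutions of \eqref{JMGT}, without any symmetry, whose data converge to those of $\psi$ in $C^\infty_{\rm loc}(\R^3)$. Then, for large $j$, every point of $\mathcal K$ is regular for $\psi^j$, and $(T^j,\nabla T^j)\to(T,\nabla T)$ uniformly on $\mathcal K$.
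\end{theorem}

\begin{proof}
Otherwise there are, along a subsequence, points $x_j\to x_0\in\mathcal K$ such that either $x_j$ is not regular for $\psi^j$, or $(T^j,\nabla T^j)(x_j)$ stays away from $(T,\nabla T)(x_0)$. The regular point $x_0$ satisfies \eqref{cone}. Hence Corollary~\ref{cor:zoom} provides scales $\eps_j$, and necessarily $\xi_0=\nabla T(x_0)$. By (F3) and a diagonal argument, we can pass to a subsequence of $(\psi^j,x_j)$ for which $|x_j-x_0|<\eps_j$ and
\[
\psi^j(T(x_0)+\eps_jt,x_0+\eps_jx)-c_j\to\Psi_{\xi_0}\qquad\text{in }C^\infty_{\rm loc}(\{t<\xi_0\cdot x\}).
\]
Theorem~\ref{th:planar} now excludes both alternatives.
\end{proof}

\begin{remark}[On boundary conditions]
The analysis is local. Consider a smooth solution on an interval, or a smooth radial solution on a ball, with any boundary conditions. Let $x_0$ be an interior singular point at the first blow-up time, different from the center of the ball. Restarting shortly before that time, with the data cut off away from $x_0$, gives a Cauchy problem in which $T$ has a local minimum at $x_0$. Then \eqref{cone} holds, and $x_0$ is regular. We make no claim about singularities on the boundary itself.
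\end{remark}

\subsection{Comparison to the blow-up results in the literature}
For plane waves, Corollary~\ref{cor:rate} replaces the conclusion $\limsup\|\psi_t(t)\|_{L^\infty}=\infty$ of Ref.~\cite{NW} by an exact asymptotic law, and it includes the gradient nonlinearity. The result of Ref.~\cite{NW}, on the other hand, needs no symmetry.

With $\beta=\gamma=0$ and $z=0$, our proofs cover $\psi_{tt}-\psi_{xx}=a_0\psi_t^2+a_1\psi_x^2$ for $a_0>0$ and $0\le a_1\le a_0$, and in particular \eqref{model}. For this equation, Theorem~\ref{th:main} removes the largeness assumption of Ref.~\cite{Sasaki} and improves $C^1$ to $C^\infty$. Thus the singular points predicted there do not occur for smooth data when the nonlinearity is quadratic. The theorem also shows that the planar solutions describe the blow-up of all smooth solutions of \eqref{model}, as conjectured in Section~2.1 of Ref.~\cite{LR}.

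Theorem~\ref{th:planar} is a perturbative statement. Related stability results for second order equations can be found in Refs.~\cite{GLM,Gough,LR}, in Ref.~\cite{DGM} for blow-up on a sphere, in Ref.~\cite{Speck} for quasilinear equations, and in Ref.~\cite{KL} for power nonlinearities. The scheme of rescaling and classifying the limits is that of Refs.~\cite{CF,MZ1}. The ingredients that give access to arbitrary data here are Lemma~\ref{lem:pos} and Theorems~\ref{th:inv} and~\ref{th:liou}.

\section{Sharpness: corners and focusing singularities}\label{sec:sharp}
We first show that \eqref{cond} is necessary for Theorem~\ref{th:main}(i). When the gradient nonlinearity is strong enough, two singular waves can cross without interacting.

\begin{theorem}\label{th:corner}
Let $n=1$, $\sigma=1$, and $kb<2\tau$. Then there are smooth compactly supported data for which $T(x)=1-\sqrt{k/2}\,|x|$ near $x=0$.
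\end{theorem}

\begin{proof}
By assumption, $\xi=\sqrt{a_0/a_1}<1$. Consider
\[
\psi(t,x)=F(t-1-\xi x)+F(t-1+\xi x).
\]
The mixed terms in $\cN$ cancel, because $a_0-a_1\xi^2=0$. Hence $\psi$ solves \eqref{norm} if $\varphi=F'$ solves
\[
(1-\xi^2)\varphi'+\nu\varphi=2a_0\varphi^2,\qquad\nu=(1-\xi^2)\beta+\gamma .
\]
We take $\varphi=1/\chi$, where $(1-\xi^2)\chi'=\nu\chi-2a_0$ and $\chi(0)=0$. The function $\chi$ is positive on $(-\infty,0)$. So $\psi$ is smooth for $t<1-\xi|x|$, and $\psi_t\to\infty$ at the boundary of this set. Its data at $t=0$ are smooth for $|x|<1/\xi$. We cut them off outside a neighborhood of $[-1,1]$ and apply (F1). In physical variables the slope is $\xi/c_\infty=\sqrt{k/2}$.
\end{proof}

The exception in Theorem~\ref{th:main}(ii) also occurs. The next result applies to the Westervelt-type equation for all parameters, and to the Kuznetsov-type equation for $\delta>0$ and small $\tau$.

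\begin{theorem}\label{th:focus}
Let $n=3$ and $kb\ge28\sigma\tau$. Then the equation $2\sigma\tau\lambda(3\lambda+1)=kb(\lambda-1)$ has a root $\lambda\ge1$, and there are smooth compactly supported radial data for which $T_0=T(0)$ is finite,
\[
T(x)=T_0+|x|/c_\infty+o(|x|)\qquad\text{as }x\to0,
\]
and, uniformly for $|y|\le2$,
\[
\lim_{t\nearrow T_0}(T_0-t)\,\psi_t\bigl(t,c_\infty(T_0-t)y\bigr)=\frac{2\tau}{k}\,\frac{3\lambda+1}{1+\lambda|y|^2}.
\]
\end{theorem}

\begin{proof}
We follow the finite-codimension method in similarity variables; cf.\ Refs.~\cite{MRRS,GLM}. Time is shifted so that blow-up occurs at $t=0$.

\step{Step 1: The profile.} With $\theta=a_1/a_0\le1/14$, the equation for $\lambda$ reads $\theta\lambda(3\lambda+1)=\lambda-1$. It has a root $\lambda\ge1$, because $(1-\theta)^2\ge12\theta$. Let $\kappa_*=(3\lambda+1)/(2a_0)$, so that $\lambda-1=2a_1\kappa_*\lambda$. Then
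\[
\psi_*=-\kappa_*\log(t^2+\lambda|x|^2)
\]
is smooth away from $(0,0)$ and satisfies
\[
\Box\psi_*=2\kappa_*\frac{(3\lambda+1)t^2+\lambda(\lambda-1)|x|^2}{(t^2+\lambda|x|^2)^2}
=\cN(\partial_t\psi_*,\nabla\psi_*).
\]
Set $t=-e^{-v}$, $x=e^{-v}y$, $V=(V_0,V')=e^{-v}(u,w)$, and $Z=e^{-2v}z$. On the ball $\mathcal B=\{|y|<3\}$, system \eqref{sys} becomes
\begin{align*}
(\partial_v+y\cdot\nabla+1)V_0-\operatorname{div}V'&=\mathcal G:=\cN(V)-\gamma e^{-v}V_0+Z,\\
(\partial_v+y\cdot\nabla+1)V'-\nabla V_0&=0,\\
(\partial_v+y\cdot\nabla+2)Z&=-\beta e^{-v}\mathcal G .
\end{align*}
For $\beta=\gamma=0$, the function $\psi_*$ gives the stationary solution $V_*=2\kappa_*(1,-\lambda y)/(1+\lambda|y|^2)$, $Z=0$. Let $\cL$ be the linearization of that autonomous system at $(V_*,0)$. Then $W=(V-V_*,Z)$ has to solve
\begin{equation}\label{W}
W_v=\cL W+F(v,W).
\end{equation}
Here $F$ is the sum of a quadratic form in $W$ and $e^{-v}$ times a polynomial in $W$ and $e^{-v}$ with smooth coefficients.

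\step{Step 2: The linear flow.} Let $\cH^N$ be the space of $H^N(\mathcal B)$ states whose scalar components are radial and whose vector component is a radial field. The linear Cauchy problem in the cone $\{|x|<3|t|\}$ needs no boundary conditions and defines a strongly continuous semigroup $e^{v\cL}$ on $\cH^N$. The boundary terms in the energy identity are nonpositive, since $|y|>1$ on $\partial\mathcal B$. Commuting $\partial^\alpha$ with $y\cdot\nabla$ produces the damping term $|\alpha|\,\partial^\alpha W$. After interpolating the lower order terms, we obtain for the linear flow
\[
\frac{\mathrm d}{\mathrm dv}\|W\|_{H^N}^2\le(C_0-2N)\|W\|_{H^N}^2+C_N\|W\|_{L^2}^2\qquad(N\ge0),
\]
with $C_0$ independent of $N$. For all large $N$, therefore,
\[
\|e^{v\cL}W\|_{H^N}\le e^{-2v}\|W\|_{H^N}+C_N(v)\|W\|_{L^2}.
\]

We recall Hennion's theorem~\cite{Hennion}. Let $\mathcal U$ be a bounded operator on a Banach space whose unit ball is totally bounded in a weaker norm $|\cdot|$. If $\|\mathcal U^jf\|\le\rho^j\|f\|+C_j|f|$ for all $j$ and $f$, then the essential spectral radius of $\mathcal U$ is at most $\rho$.

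Hence, on the complexification of $\cH^N$, the spectrum of $e^{\cL}$ in $\{|\zeta|>e^{-2}\}$ consists of isolated eigenvalues of finite multiplicity. Fix a large $N\geq2$, and choose $\nu\in(0,1)$ such that the circle $|\zeta|=e^{-\nu}$ contains no spectrum. Let $\Pi_-$ and $\Pi_+$ be the spectral projections for its interior and exterior. They preserve real functions, $\Pi_+$ has finite rank, and for some $\eta>0$
\[
\|e^{v\cL}\Pi_-\|\le Ce^{-(\nu+\eta)v},\qquad\|e^{-v\cL}\Pi_+\|\le Ce^{(\nu-\eta)v},\qquad v\ge0 .
\]
The range of $\Pi_+$ consists of smooth functions. Indeed, for $N'>N$ we can compute $\Pi_+$ with a contour that avoids the spectra on both $\cH^N$ and $\cH^{N'}$, so $\Pi_+\cH^{N'}\subset\cH^{N'}$. This subspace is dense in the finite-dimensional range of $\Pi_+$ and thus equal to it.

\step{Step 3: Fixed-point argument.} Consider
\[
W(v)=\int_{v_0}^ve^{(v-v')\cL}\Pi_-F(v',W(v'))\dd v'-\int_v^\infty e^{(v-v')\cL}\Pi_+F(v',W(v'))\dd v'
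\]
on the set of $W\in C([v_0,\infty);\cH^N)$ with $\sup_ve^{\nu v}\|W(v)\|_{H^N}\le1$. In this weighted norm the two integral operators are bounded, uniformly in $v_0$. Since $H^N(\mathcal B)$ is an algebra, both the size and the Lipschitz constant of $F$ are $O(e^{-\nu v_0}+e^{-(1-\nu)v_0})$. For large $v_0$, Banach's fixed-point theorem gives a solution of \eqref{W} with $W(v)\to0$ in $H^N(\mathcal B)$.

Its initial value lies in the range of $\Pi_+$ and is thus smooth. A radial field is a gradient, so this value corresponds to smooth radial data for \eqref{norm} on a ball at $t=-e^{-v_0}$. We extend them to smooth compactly supported radial data. By (F1), the resulting solution is smooth in $\{|x|<3|t|,\ -e^{-v_0}\le t<0\}$ and has the asserted profile. In particular, $T(0)=0$.

\step{Step 4: The conical point.} The Lipschitz bound gives $T(x)\le|x|$. Let $|y|=1$ and $0<\rho<1$. The closed backward cone of $(\rho,y)$ does not contain $(0,0)$, and its section at $t=-1$ lies in $\mathcal B$. As $\eps\to0$, the state $(u,w,z)$ of $\psi(\eps t,\eps x)$ at $t=-1$ converges in $H^N(\mathcal B)$ to that of $\psi_*$. Since $\psi_*$ is smooth on the cone, (F3) yields $T(\eps y)\ge\rho\eps$ for small $\eps$. As $\rho<1$ is arbitrary and $T$ is radial, $T(x)=|x|+o(|x|)$.
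\end{proof}

\begin{remark}[On what remains open]
We have not classified the singularities at the center of a radial wave, those of plane waves with $kb<2\sigma\tau$, or those of solutions far from any symmetric one. Theorems~\ref{th:corner} and~\ref{th:focus} show that the law \eqref{law} alone cannot describe all of them.
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{Alinhac} S. Alinhac, \emph{Blowup for Nonlinear Hyperbolic Equations}, Birkh\"auser, 1995.
\bibitem{BHKSZ} A. Bchatnia, M. Hamouda, F. Kaabi, T. Sasaki and H. Zaag, Regularity and singularity of the blow-up curve for a wave equation with a derivative nonlinearity and a scale-invariant damping, arXiv:2604.03848.
\bibitem{BCL} M. Bongarti, S. Charoenphon and I. Lasiecka, Vanishing relaxation time dynamics of the Jordan Moore--Gibson--Thompson equation arising in nonlinear acoustics, \emph{J. Evol. Equ.} 21 (2021).
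\bibitem{BD} T. Boudjeriou and F. Dell'Oro, $L^\infty$ blow-up in the fourth-order Jordan--Moore--Gibson--Thompson equation, arXiv:2610.33213.
\bibitem{BP} F. Bucci and L. Pandolfi, On the regularity of solutions to the Moore--Gibson--Thompson equation: a perspective via wave equations with memory, \emph{J. Evol. Equ.} 20 (2020).
\bibitem{CF} L. A. Caffarelli and A. Friedman, Differentiability of the blow-up curve for one dimensional nonlinear wave equations, \emph{Arch. Rational Mech. Anal.} 91 (1985) 83--98.
\bibitem{CLPQ} W. Chen, Y. Liu, A. Palmieri and X. Qin, The influence of viscous dissipations on the nonlinear acoustic wave equation with second sound, preprint, 2022.
\bibitem{CCS} K. N. Chueh, C. C. Conley and J. A. Smoller, Positively invariant regions for systems of nonlinear diffusion equations, \emph{Indiana Univ. Math. J.} 26 (1977) 373--392.
\bibitem{DGM} M. del Pino, O. Gough and M. Musso, Stable blow-up on a sphere for a quadratic-derivative nonlinear wave equation, arXiv:2606.22282.
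\bibitem{FRS} G. Fournodavlos, I. Rodnianski and J. Speck, Stable Big Bang formation for Einstein's equations: the complete sub-critical regime, \emph{J. Amer. Math. Soc.} 36 (2023) 827--916.
\bibitem{GLM} T. Ghoul, J. Liu and N. Masmoudi, Blow-up of the one-dimensional wave equation with quadratic spatial derivative nonlinearity, arXiv:2501.07887.
\bibitem{Gough} O. Gough, Stable Type I blow-up for the one-dimensional wave equation with time-derivative nonlinearity, arXiv:2510.14815.
\bibitem{Hennion} H. Hennion, Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens, \emph{Proc. Amer. Math. Soc.} 118 (1993) 627--634.
\bibitem{Jordan} P. M. Jordan, Second-sound phenomena in inviscid, thermally relaxing gases, \emph{Discrete Contin. Dyn. Syst. Ser. B} 19 (2014) 2189--2205.
\bibitem{KL} I. Kadar and W. Li, Scattering and stability for ODE-type blow-up surfaces for focusing nonlinear wave equations, arXiv:2602.02715.
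\bibitem{Survey} B. Kaltenbacher, On the Jordan--Moore--Gibson--Thompson equation of nonlinear acoustics, arXiv:2604.06340.
\bibitem{KLP} B. Kaltenbacher, I. Lasiecka and M. K. Pospieszalska, Well-posedness and exponential decay of the energy in the nonlinear Jordan--Moore--Gibson--Thompson equation arising in high intensity ultrasound, \emph{Math. Models Methods Appl. Sci.} 22 (2012) 1250035.
\bibitem{KN} B. Kaltenbacher and V. Nikoli\'c, On the Jordan--Moore--Gibson--Thompson equation: well-posedness with quadratic gradient nonlinearity and singular limit for vanishing relaxation time, \emph{Math. Models Methods Appl. Sci.} 29 (2019); arXiv:1901.02795.
\bibitem{LR} J. Liu and F. Raees, Stable self-similar blow-up in nonlinear wave equations with quadratic time-derivative nonlinearities, arXiv:2511.13504.
\bibitem{Majda} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.
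\bibitem{MSH} M. Meliani and B. Said-Houari, Well-posedness and global extensibility criteria for time-fractionally damped Jordan--Moore--Gibson--Thompson equation, arXiv:2410.17826.
\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel, On blow up for the energy super critical defocusing nonlinear Schr\"odinger equations, \emph{Invent. Math.} 227 (2022) 247--413.
\bibitem{MZ1} F. Merle and H. Zaag, Openness of the set of non-characteristic points and regularity of the blow-up curve for the 1D semilinear wave equation, \emph{Comm. Math. Phys.} 282 (2008) 55--86.
\bibitem{MZ2} F. Merle and H. Zaag, Existence and classification of characteristic points at blow-up for a semilinear wave equation in one space dimension, \emph{Amer. J. Math.} 134 (2012) 581--648.
\bibitem{NW} V. Nikoli\'c and M. Winkler, $L^\infty$ blow-up in the Jordan--Moore--Gibson--Thompson equation, \emph{Nonlinear Anal.} 247 (2024); arXiv:2402.01595.
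\bibitem{RSH} R. Racke and B. Said-Houari, Global well-posedness of the Cauchy problem for the 3D Jordan--Moore--Gibson--Thompson equation, \emph{Commun. Contemp. Math.} 23 (2021) 2050069.
\bibitem{Sasaki} T. Sasaki, Regularity and singularity of the blow-up curve for a wave equation with a derivative nonlinearity, \emph{Adv. Differential Equations} 23 (2018) 373--408.
\bibitem{Speck} J. Speck, Stable ODE-type blowup for some quasilinear wave equations with derivative-quadratic nonlinearities, \emph{Anal. PDE} 13 (2020) 93--146.
\end{thebibliography}

\end{document}
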